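# P-minimal expansions of p-adic fields that cannot be Skolemized

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite extension $K$ of $\mathbb Q_p$ we construct an explicit P-minimal expansion of $K$ without definable Skolem functions. No model of its theory has a P-minimal expansion with definable Skolem functions, or even with weak cell decomposition in the sense of Leenknegt. This answers two questions of Cubides Kovacsics and Nguyen. We also prove that weak and strong cell decomposition are equivalent in P-minimal fields, and that $K$ has no largest P-minimal expansion.

## 1. Introduction

"Definable" means definable with parameters, and "semialgebraic" means definable in the ring language. An expansion of a $p$-adically closed field is *P-minimal* [HM] if, in every elementarily equivalent structure, every definable subset of the field is semialgebraic. A structure $\mathcal M$ has *definable Skolem functions* if every definable $X\subseteq M^{k+1}$ has a definable section over its projection to $M^k$.

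Let $v$ be the valuation and $\Gamma$ the value group. Put $Q_{n,m}=\{y\neq0: n\mid v(y),\ \mathrm{ac}_m(y)=1\}$, where $\mathrm{ac}_m$ is the angular component modulo the $m$-th power of a uniformizer. Following Leenknegt [Le], a *weak cell* is a set
$$\{(x,t)\in D\times M:\ \alpha(x)\ \square_1\ v(t-c(x))\ \square_2\ \beta(x),\quad t-c(x)\in\lambda Q_{n,m}\}.$$
Here $D$, $c:D\to M$ and $\alpha,\beta:D\to\Gamma\cup\{\infty\}$ are definable, $\lambda\in M$, and each $\square_i$ is $<$ or no condition. The cell is *strong* if $\alpha,\beta$ are valuations of definable functions. *Weak* (*strong*) *cell decomposition* means that every definable set has a finite partition into weak (strong) cells. We drop the syntactic conditions on $D$ and $c$ imposed in [Le], which only strengthens our negative results.

### Previous results

Mourgues [Mo] proved that a P-minimal field has strong cell decomposition if and only if it has definable Skolem functions. Leenknegt [Le, Theorem 3.3] extended this equivalence to weak $p$-adic structures with enough scalar multiplication. She asked whether weak cell decomposition always holds, and conjectured that addition and enough scalar multiplication yield Skolem functions.

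For P-minimal fields, Darnière–Halupczok [DH] and Cubides Kovacsics–Delon [CD] showed that Skolem functions also give cell preparation. Without Skolem functions there is a decomposition into "clustered" cells, which need not have definable centers [CCL].

The best previous negative result is due to Cubides Kovacsics and Nguyen [CN], who found a P-minimal structure without Skolem functions. Their field is necessarily nonstandard, and their structure is a reduct of the subanalytic one, which is P-minimal and has Skolem functions. They asked:

1. Does every P-minimal expansion of $\mathbb Q_p$, or of a finite extension, have definable Skolem functions?
2. Does every P-minimal field have a P-minimal expansion with definable Skolem functions?

The first question is already recorded in [Cl]. To my knowledge, both have remained open.

### New results

**Theorem A.** *Let $K$ be any finite extension of $\mathbb Q_p$. There are explicit relations $R_1,R_2\subseteq K^2$ such that $\mathcal K=(K,+,\cdot,R_1,R_2)$ has the following properties.*

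1. *$\mathcal K$ is P-minimal.*
2. *If $\mathcal M$ is a P-minimal expansion of a structure elementarily equivalent to $\mathcal K$, then $R_1$ has no section definable in $\mathcal M$. Consequently $\mathcal M$ has neither definable Skolem functions nor weak cell decomposition.*

So both questions have a negative answer. The Skolem hypothesis in the theorems of Mourgues and Leenknegt cannot be removed over any $p$-adic field. Nor can it be obtained by passing to an elementary extension and enlarging the language P-minimally.

We also sharpen the equivalence itself.

**Theorem B.** *For a P-minimal field, weak cell decomposition, strong cell decomposition and the existence of definable Skolem functions are equivalent.*

The construction gives a $p$-adic analogue of a theorem of Rolin, Speissegger and Wilkie [RSW].

**Theorem C.** *Every finite extension of $\mathbb Q_p$ has two P-minimal expansions with no common P-minimal expansion.*

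Finally, Proposition 6.1 answers Leenknegt's question negatively, and refutes her conjecture, even among reducts of the pure field.

The relations $R_i$ are given by series of radicals that are defined only modulo the valuation ring. Replacing a function by a ball-valued one is an idea from [CN]. We cannot inherit P-minimality from a known structure, so we prove it using a transcendence inequality in the style of Ax [Ax]. This use of an inequality resembles the model theory of generic and Liouville functions developed by Zilber, Wilkie and Koiran (see [Ko]). The inequality is proved by combining Kaplansky's minimal-degree argument [Ka] with Kummer theory.

## 2. The construction

### 2.1 Conventions

Fix $K$, with residue field of size $q$. Fix a uniformizer $\pi$ that is algebraic over $\mathbb Q$, and normalize $v(\pi)=1$. For fields, $K\preceq N$ means elementary extension in the ring language. We write $\mathcal O$ for the valuation ring of the field at hand, and compare fractions of values in $\Gamma\otimes\mathbb Q$. A *ball of radius $\beta\in\Gamma$* is a set $\{y:v(y-a)\ge\beta\}$.

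We use the following standard facts about fields $N\succeq K$; see [Ma, PR, De, vdD].

**(F1)** Every field embedding over $K$ between such fields is elementary. A relatively algebraically closed subfield of $N$ containing $K$ is an elementary subfield. Pure $p$-adically closed fields have definable Skolem functions.

**(F2)** Semialgebraic sets are Boolean combinations of sets $\{x:H(x)\in P_n\}$, where $H$ is a polynomial and $P_n$ is the group of nonzero $n$-th powers.

**(F3)** For each semialgebraic $X\subseteq N$ there are $k\in\mathbb N$ and $C\subseteq N$ with $|C|\le k$ and the following property. If a ball of radius $\beta$ misses $C$, then each of its subballs of radius $\beta+k$ is contained in $X$ or disjoint from $X$.

For (F3), take for $C$ the centers of a cell decomposition of $X$.

### 2.2 Roots

Let $\Lambda$ be the set of primes greater than $q$. The letter $\ell$ always denotes an element of $\Lambda$, and $\ell^+$ denotes the next one. Raising to the power $\ell$ is an automorphism of $\mathcal O^\times$. So for $x\in K^\times$ there is a unique $\rho_\ell(x)\in K$ with
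$$\rho_\ell(x)^\ell=(\ell\pi)^j x,\qquad\text{where } 0\le j<\ell \text{ and } \ell\mid j+v(x).$$
The factor $\ell^j$ prevents coincidences between $\rho_\ell(x)$ and $\rho_\ell(\pi x)$. The function $\rho_\ell$ is semialgebraic, and
$$v(\rho_\ell(x))=\lceil v(x)/\ell\rceil,\qquad \rho_\ell(x(1+u))\in\rho_\ell(x)\,(1+u/\ell+u^2\mathcal O)\quad\text{if } v(u)>0. \tag{1}$$

Put $U=\pi^{\mathbb Z}(1+p^2\mathcal O)$. This subgroup has finite index in $K^\times$, so it is semialgebraic. We have $v(U)=\Gamma$, and the $p$-adic logarithm gives
$$v(y^n-1)=v(n)+v(y-1)\qquad(y\in U,\ v(y)=0,\ n\ge1). \tag{2}$$
These definitions and properties transfer to every $N\succeq K$.

### 2.3 The structures

A *weight* is a sequence of functions $b_\ell:\mathbb Z/\ell\mathbb Z\to\mathbb Q\cap\mathbb Z_p$, indexed by $\ell\in\Lambda$. Weights $b_1,\dots,b_s$ are *independent* if, for every sequence $\theta_\ell\in\mathbb Z/\ell\mathbb Z$ and every nonzero $c\in\mathbb Q^s$,
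$$\sum_i c_i\,b_{i,\ell}(\theta_\ell)\ne0\quad\text{for infinitely many }\ell.$$

Given such weights, define for $x\in U$
$$G_i(x)=\sum_{\ell\in\Lambda}b_{i,\ell}(v(x))\,\rho_\ell(x)\ \in K/\mathcal O.$$
By (1), only finitely many terms are nonzero in $K/\mathcal O$. Regard $G_i(x)$ as a ball, and put
$$R_i=\{(x,z):x\in U,\ z\in G_i(x)\},\qquad \mathcal K(b)=(K,+,\cdot,R_1,\dots,R_s).$$

Let $\chi_\ell$ be the indicator function of $0\in\mathbb Z/\ell\mathbb Z$. The structure $\mathcal K$ of Theorem A is given by
$$b_{1,\ell}=1,\qquad b_{2,\ell}=\frac1\ell+\chi_\ell. \tag{3}$$
These weights are independent because the numbers $b_{2,\ell}(\theta_\ell)$ are pairwise distinct.

The truncations
$$g_{i,\ell}(x)=\sum_{r\in\Lambda,\ r<\ell}b_{i,r}(v(x))\,\rho_r(x)$$
are semialgebraic. Let $\mathcal L$ be the language of $\mathcal K(b)$ with constants for the elements of $K$. Let $T$ consist of the elementary diagram of the field $K$ and the following axioms, for all $i$ and $\ell$.

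**(T1)** The fiber of $R_i$ over $x$ is empty if $x\notin U$. It is a coset $G_i(x)$ of $\mathcal O$ if $x\in U$.

**(T2)** If $z\in G_i(x)$, then $v(z-g_{i,\ell}(x))\ge\min(0,v(x)/\ell)$.

**(T3)** If $x,x'\in U$, $v(x)<0$ and $v(x'/x-1)\ge -v(x)/\ell$, then
$$G_i(x')=G_i(x)+g_{i,\ell}(x')-g_{i,\ell}(x).$$

Applying (1) to the terms of index at least $\ell$ shows that $\mathcal K(b)\models T$.

**Theorem 2.1.** *For independent weights, $T$ is complete and model complete, and $\mathcal K(b)$ is P-minimal. No $R_i$ has a definable section. Every function definable in $\mathcal K(b)$ agrees with a semialgebraic function on each piece of a finite definable partition of its domain.*

Sections 3 and 4 prove this theorem. Fix independent weights throughout them.

## 3. A transcendence inequality

### 3.1 Statement

Let $K\preceq E$. Call $x\in U(E)$ *large* if $v(x)$ is less than every integer. For large $x$, the set
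$$\Delta_x=\{\gamma\in\Gamma:\ n|\gamma|<-v(x)\text{ for all }n\ge1\}$$
is the largest convex subgroup not containing $v(x)$. Let $w_x$ be the coarsening of $v$ with value group $\Gamma/\Delta_x$. It is henselian. It is trivial on $K$, so it has residue characteristic zero.

Write $x\sim x'$ if $w_x(x'/x-1)>0$. Equivalently, $v(x'/x-1)\ge -v(x)/n$ for some $n\ge 1$. This forces $x'\in U$ and $v(x')=v(x)$, and it is an equivalence relation on large elements.

A *slot* of $E$ is a pair $(i,x)$ with $1\le i\le s$ and $x\in E$ large. Slots $(i,x)$ and $(i',x')$ are *equivalent* if $i=i'$ and $x\sim x'$. To a slot we attach the balls
$$D_{i,\ell}(x)=\{z:\ v(z-g_{i,\ell}(x))\ge v(x)/\ell\}.$$
They decrease with $\ell$, and consecutive radii differ by more than any integer. The slot is *filled in $E$* if these balls have a common point in $E$.

Being filled is invariant under equivalence. Indeed, if $x\sim x'$, then (1) gives $\rho_r(x')-\rho_r(x)\in\mathcal O$ for all sufficiently large $r$. So if $z$ fills $(i,x)$, then $z+g_{i,\ell}(x')-g_{i,\ell}(x)$ fills $(i,x')$ for sufficiently large $\ell$.

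If $K\preceq M\preceq E$, a slot $(i,x)$ is *new over $M$* if $x$ is not equivalent to an element of $M$.

**Proposition 3.1.** *Let $K\preceq M\preceq E$. If $E$ has $n\ge1$ pairwise inequivalent slots that are new over $M$ and filled in $E$, then*
$$\operatorname{trdeg}(E/M)\ge n+1.$$

### 3.2 Algebraic preliminaries

For a valued field $(E,w)$, let $\widetilde E$ be the fraction field of the graded domain
$$\bigoplus_\gamma\ \{y:w(y)\ge\gamma\}/\{y:w(y)>\gamma\}.$$
Write $\tilde y$ for the initial form of $y\in E^\times$. Initial forms are multiplicative, and $\tilde y=\tilde y'$ exactly when $w(y'/y-1)>0$. If $w$ is trivial on $K$, we regard $K$ as a subfield of $\widetilde E$.

Call a tuple $t$ in $E^\times$ *$w$-free* over a subfield $F$ if
$$w\Big(\sum_\alpha c_\alpha t^\alpha\Big)=\min_\alpha w(c_\alpha t^\alpha)$$
for all polynomials with coefficients $c_\alpha\in F$. Such a tuple is algebraically independent over $F$, and it remains free for every coarsening of $w$.

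A nontrivial linear relation over $\widetilde F$ among initial forms yields a homogeneous one: clear denominators and take a homogeneous component. This has two standard consequences.

* A tuple $t$ is $w$-free over $F$ if and only if $\tilde t$ is algebraically independent over $\widetilde F$. In that case $\widetilde{F(t)}=\widetilde F(\tilde t)$.
* For a finite extension $F'/F$ we have $[\widetilde{F'}:\widetilde F]\le[F':F]$.

**Lemma 3.2.** *Let $(E,w)$ be henselian of residue characteristic zero, and let $F$ be relatively algebraically closed in $E$. If $y\in E^\times$ and $\tilde y$ is algebraic over $\widetilde F$, then $\tilde y$ is the initial form of an element of $F$.*

*Proof.* A homogeneous relation for $\tilde y$ gives $w(y^n)=w(a)$ for some $n\ge1$ and $a\in F^\times$. Put $u=y^n/a$. A homogeneous relation for $\tilde u$ shows that the residue of $u$ is algebraic over the residue field of $F$. Lift its minimal polynomial to $F$. Hensel's lemma gives a root $u_0\in E$ with the same residue as $u$, and then $u_0\in F$.

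By Hensel's lemma again, $u/u_0=\varepsilon^n$ with $\tilde\varepsilon=1$. Now $(y/\varepsilon)^n=au_0$, so $y/\varepsilon\in F$. ∎

**Lemma 3.3.** *Let $L$ be a field of characteristic zero.*

1. *Let $y_1,\dots,y_k$ be nonzero elements of an extension of $L$, with $y_j^\ell\in L$. If no $y_j^\ell$ is an $\ell$-th power in $L$, then $L\cap\sum_j Ly_j=\{0\}$. If the $y_j^\ell$ are distinct modulo $(L^\times)^\ell$, then the $y_j$ are linearly independent over $L$.*
2. *Let $L/L_0$ be finitely generated, and let $y\in L$ be transcendental over $L_0$. For all sufficiently large $\ell$, no element of $L_0^\times y$ is an $\ell$-th power in $L$.*
3. *Let $L$ be finitely generated over $\mathbb Q(\pi)$, and let $y\in L^\times$ not be a root of unity. For all sufficiently large $\ell$, no element $(\ell\pi)^jy$ with $j\in\mathbb Z$ is an $\ell$-th power in $L$.*

*Proof.* Taking norms shows that an element which is not an $\ell$-th power does not become one in an extension of degree prime to $\ell$.

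(1) In the first case $X^\ell-y_j^\ell$ is irreducible. So every $y_j$ has trace zero from $L(y_1,\dots,y_k)$ to $L$, which gives the claim. In the second case the classes remain distinct over $L(\mu_\ell)$. Over that field the $y_j$ are eigenvectors for distinct characters of the Galois group, so they are linearly independent.

(2) An $\ell$-th root of an element of $L_0^\times y$ has degree $\ell$ over $L_0(y)$. But the algebraic closure of $L_0(y)$ in $L$ is finite over $L_0(y)$.

(3) If $y$ is transcendental over $\mathbb Q$, apply (2) with $L_0=\mathbb Q(\pi)$. Otherwise any such root lies in the number field $L_1=L\cap\overline{\mathbb Q}$. For large $\ell$, a prime of $L_1$ above $\ell$ is unramified, and $\pi$ and $y$ are units at it. Taking valuations there gives $\ell\mid j$, so $y$ is an $\ell$-th power in $L_1$. This happens for only finitely many $\ell$, because $y$ has infinite order and all its roots in $L_1$ lie in one finitely generated group of $S$-units. ∎

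### 3.3 Proof of the inequality

We may assume that $\operatorname{trdeg}(E/M)$ is finite. For a valuation $w$ on $E$, let $d(w)$ be the maximal length of a $w$-free tuple over $M$. Then $d(w)\le\operatorname{trdeg}(E/M)$.

**Lemma 3.4.** *Let $(i_a,x_a)$, $1\le a\le n$, be slots as in Proposition 3.1, and suppose that all $w_{x_a}$ equal one valuation $w$. Let $w'$ be a coarsening of $w$ with $w'(x_a)=0$ for all $a$. Then $d(w)\ge1$ and $d(w')\ge d(w)+n$.*

*Proof.* Initial forms are taken with respect to $w$. The slots are new, so by Lemma 3.2 each $\tilde x_a$ is transcendental over $\widetilde M$. Hence $d(w)\ge1$.

Choose a $w$-free tuple $t$ over $M$ of length $d(w)$, and let $F$ be the relative algebraic closure of $M(t)$ in $E$. By maximality of $t$ and Lemma 3.2, every initial form from $E$ is the initial form of an element of $F$. Replacing the slots by equivalent ones, we may therefore assume that all $x_a$ lie in $F$, and that $x_a\sim x_{a'}$ implies $x_a=x_{a'}$.

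Choose $z_a\in E$ filling $(i_a,x_a)$, and put $\xi_a=w(x_a)<0$. For nonzero $H\in F[Y_1,\dots,Y_n]$, write
$$H(z+Y)=\sum_\alpha H_\alpha Y^\alpha,\qquad \nu_\ell(\alpha)=w(H_\alpha)+\frac1\ell\sum_a\alpha_a\xi_a\quad\text{for }H_\alpha\ne0.$$
Each difference $\nu_\ell(\alpha)-\nu_\ell(\beta)$ is constant or strictly monotone in $\ell$. So the set of $\alpha$ minimizing $\nu_\ell$ is the same for all sufficiently large $\ell$. Call this set $A(H)$.

**Claim.** $A(H)=\{0\}$ for every nonzero $H\in F[Y]$.

Suppose not, and let $H$ be a counterexample of least total degree.

*Step 1: the dominant terms are linear.* Let $e_a$ be the $a$-th unit vector. Suppose $\alpha\in A(H)$ and $\alpha_a\ge1$. We have $(\partial_aH)_\beta=(\beta_a+1)H_{\beta+e_a}$, and $w$ is trivial on $\mathbb Q$. Hence $\alpha-e_a\in A(\partial_aH)=\{0\}$, so $\alpha=e_a$.

Moreover, $0$ and $e_a$ cannot both lie in $A(H)$, since $\nu_\ell(0)$ is constant and $\nu_\ell(e_a)$ is strictly increasing. Thus $A(H)=\{e_a:a\in I\}$ for some nonempty $I$.

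Put $c_a=H_{e_a}$ and $\beta_{a,\ell}=b_{i_a,\ell}(v(x_a))\in\mathbb Q$, and define
$$S_\ell=\sum_{a\in I}\beta_{a,\ell}\,\tilde c_a\,\widetilde{\rho_\ell(x_a)}\ \in\widetilde E.$$

*Step 2: $S_\ell=0$ for all sufficiently large $\ell$.* Let $z^{(\ell)}_a=g_{i_a,\ell}(x_a)$. Since $z_a\in D_{i_a,\ell^+}(x_a)$,
$$w\big(z^{(\ell)}_a-z_a+\beta_{a,\ell}\,\rho_\ell(x_a)\big)\ \ge\ \xi_a/\ell^+\ >\ \xi_a/\ell=w(\rho_\ell(x_a)).$$
Substitute $Y=z^{(\ell)}-z$ in the expansion of $H$. For large $\ell$ we obtain
$$w\Big(H(z^{(\ell)})+\sum_{a\in I}\beta_{a,\ell}\,c_a\,\rho_\ell(x_a)\Big)>\min\nu_\ell.$$
Each $c_a\rho_\ell(x_a)$ with $a\in I$ has value exactly $\min\nu_\ell$. So $S_\ell$ is either zero or the initial form of $-H(z^{(\ell)})$.

Choose a finite extension $F_0\subseteq F$ of $M(t)$ that contains all $x_a$ and the coefficients of $H$, and such that $\tilde c_a\in\widetilde{F_0}$ for $a\in I$. Then $\widetilde{F_0}$ is finitely generated over $\widetilde M$. Put
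$$F_\ell=F_0\big(\rho_r(x_a):\ r\in\Lambda,\ r<\ell,\ 1\le a\le n\big).$$
Since $H(z^{(\ell)})\in F_\ell$, we have $S_\ell\in\widetilde{F_\ell}$.

The extension $F_\ell/F_0$ is a tower of extensions of degrees less than $\ell$. The same is therefore true of $\widetilde{F_\ell}/\widetilde{F_0}$, whose degree is thus prime to $\ell$. By Lemma 3.3(2), for large $\ell$ no element
$$\widetilde{\rho_\ell(x_a)}^{\,\ell}\in K^\times\tilde x_a$$
is an $\ell$-th power in $\widetilde{F_0}$, and hence none is an $\ell$-th power in $\widetilde{F_\ell}$. Lemma 3.3(1), applied over $\widetilde{F_\ell}$, gives $S_\ell=0$.

*Step 3: contradiction.* Let $L$ be the subfield of $\widetilde E$ generated over $\mathbb Q(\pi)$ by the $\tilde x_a$ and $\tilde c_a$ with $a\in I$.

If $x_a\ne x_{a'}$, then $\tilde x_a/\tilde x_{a'}$ is not a root of unity. Otherwise $y=x_a/x_{a'}\in U$ would satisfy $w(y^k-1)>0$ for some $k\ge1$. Then $v(y)=0$, and (2) gives $w(y-1)>0$, that is, $x_a\sim x_{a'}$.

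Let $x$ range over the set $\{x_a:a\in I\}$. By Lemma 3.3(3) and (1), for large $\ell$ the elements $\widetilde{\rho_\ell(x)}$ are linearly independent over $L$. Fix one such $x$. Step 2 gives
$$\sum_{a\in I,\ x_a=x}b_{i_a,\ell}(v(x))\,\tilde c_a=0\qquad\text{for all sufficiently large }\ell.$$
The indices $i_a$ in this sum are distinct, because the slots are inequivalent. Apply a $\mathbb Q$-linear map $L\to\mathbb Q$ that is nonzero on one of these $\tilde c_a$. The result contradicts independence of the weights. This proves the Claim.

Since all $\xi_a$ are negative, the Claim implies
$$w(H(z))\le w(H_\alpha)\quad\text{for all }H\in F[Y]\text{ and all }\alpha. \tag{4}$$
The same inequalities hold for $w'$. Also $v(z_a)\ge v(x_a)$, so $w'(z_a)\ge0$.

Suppose that the least $w'$-value of a coefficient of $H\in F[Y]$ is $0$. Then the same holds for $H(z+Y)$, and (4) gives $w'(H(z))=0$. Thus $z$ is $w'$-free over $F$. As $t$ is $w'$-free over $M$, so is $(t,z)$. Hence $d(w')\ge d(w)+n$. ∎

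*Proof of Proposition 3.1.* List the distinct valuations $w_x$ of the given slots as $w_1,\dots,w_k$, from finest to coarsest. Let $w_{k+1}$ be the trivial valuation. If $w_x=w_j$, then $w_{j+1}(x)=0$, by maximality of $\Delta_x$.

Let $n_j$ be the number of slots with valuation $w_j$. Lemma 3.4 gives $d(w_1)\ge1$ and $d(w_{j+1})\ge d(w_j)+n_j$. Therefore
$$\operatorname{trdeg}(E/M)\ge d(w_{k+1})\ge1+n.\qquad∎$$

## 4. P-minimality

If $x\in U$ is not large, then $v(x)/\ell>-1$ for all sufficiently large $\ell$. For these $\ell$, axiom (T2) gives
$$G_i(x)=g_{i,\ell}(x)+\mathcal O. \tag{5}$$
If $x$ is large, (T2) says that every element of $G_i(x)$ fills the slot $(i,x)$.

**Lemma 4.1.** *Let $M\subseteq N$ and $M\subseteq N'$ be models of $T$. Let $t\in N\setminus M$ and $t'\in N'$ have the same type over $M$ in the ring language. Then there are a substructure $E\models T$ of $N$ containing $M(t)$, and an $\mathcal L$-embedding $\phi:E\to N'$ over $M$ with $\phi(t)=t'$.*

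*Proof.* We construct a chain of relatively algebraically closed subfields $E_\alpha$ of $N$, with compatible field embeddings $\phi$ into $N'$. Let $E_0$ be the relative algebraic closure of $M(t)$, and extend the ring-elementary map $t\mapsto t'$ over $M$ to $E_0$. At limit stages take unions.

Suppose that $E_\alpha$ has a slot $(i_\alpha,x_\alpha)$ that is not filled in $E_\alpha$. Choose arbitrary elements
$$z_\alpha\in G^N_{i_\alpha}(x_\alpha),\qquad z'_\alpha\in G^{N'}_{i_\alpha}(\phi(x_\alpha)).$$
The balls $D_{i_\alpha,\ell}(x_\alpha)$ eventually miss any given finite subset of $E_\alpha$. By (F3) in $E_\alpha$, every semialgebraic set over $E_\alpha$ therefore contains one of these balls or is disjoint from one. So these balls determine a complete ring type over $E_\alpha$. The element $z_\alpha$ realizes it, and $z'_\alpha$ realizes its image under $\phi$. Extend $\phi$ by $z_\alpha\mapsto z_\alpha'$ to the relative algebraic closure $E_{\alpha+1}$ of $E_\alpha(z_\alpha)$.

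The chain increases strictly, so it ends in a field $E$ all of whose slots are filled. Every slot of $M$ is filled in $M$, and being filled is invariant under equivalence. Hence the chosen slots $(i_\alpha,x_\alpha)$ are new over $M$ and pairwise inequivalent.

*Every slot of $E$ that is new over $M$ is equivalent to a chosen one.* For a finite set $J$ of indices, let $E_J$ be the relative algebraic closure of $M(t,z_\alpha:\alpha\in J)$. Call $J$ *closed* if $x_\alpha\in E_J$ for all $\alpha\in J$. Finite unions of closed sets are closed. Each $x_\alpha$ is algebraic over $M(t)$ and finitely many earlier $z_\beta$, so by induction every index lies in a closed set.

Suppose $(i,x)$ is a new slot of $E$ equivalent to no chosen slot, and let $z\in E$ fill it. Take a closed $J$ with $x,z\in E_J$. Then $E_J$ has $|J|+1$ inequivalent new filled slots, while $\operatorname{trdeg}(E_J/M)\le|J|+1$. This contradicts Proposition 3.1.

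It follows that for every $i$ and every $x\in U(E)$,
$$\text{there is } z\in E\cap G_i^N(x)\text{ with }\phi(z)\in G_i^{N'}(\phi(x)). \tag{6}$$
Indeed, (6) holds by (5) if $x$ is not large. It holds for the slots of $M$, and by construction for the chosen slots. By (T3) it passes to equivalent slots, and this covers all cases.

By (6) and (T1), $\phi$ preserves each $R_i$ and its complement. By (6) and (F1), $E$ is a model of $T$. ∎

**Proof of Theorem 2.1.**

*Model completeness and completeness.* Let $M\subseteq N$ be models of $T$, and let $N'$ be an $|N|^+$-saturated elementary extension of $M$. By (F1), a union of a chain of models of $T$ is a model of $T$. By Zorn's lemma there is a maximal embedding over $M$ of a submodel of $N$ into $N'$. By saturation and Lemma 4.1, its domain is $N$.

So $M$ is existentially closed in $N$, and $T$ is model complete by Robinson's test. By (5), $\mathcal K(b)$ is a substructure of every model, so $T$ is complete.

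*P-minimality.* The inclusion and the embedding in Lemma 4.1 are now known to be elementary. So over any $M\models T$, the ring type of one element determines its $\mathcal L$-type. The restriction map between the two spaces of 1-types is thus a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Every definable subset of $M$ is therefore semialgebraic.

*No section.* Take a large $t$ in a model $N$. Run the construction of Lemma 4.1 with $M=K$, $N'=N$ and $t'=t$. The slot $(i,t)$ is new, so by Proposition 3.1 it is not filled in $E_0$. We may choose it first, with any $z_0\in G_i(t)$ and with $z'_0=z_0+1$. Thus $z_0$ and $z_0+1$ have the same type over $K(t)$. No element of $G_i(t)$ is definable over $K(t)$, so $R_i$ has no definable section.

*Definable functions.* Let $N\models T$, let $A\supseteq K$ be a subfield, and let $c\in N$ be transcendental over $A$. Any finite tuple from $N$ beginning with $c$ is a smooth point of its locus over $A$, and the first coordinate has nonzero differential there. By the implicit function theorem, this locus has $N$-points arbitrarily close to the tuple with first coordinate different from $c$.

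By compactness there is a field embedding $\sigma$ of $N$, over $A$, into an elementary extension of $N$, such that $\sigma(c)\neq c$ and $v(\sigma(y)-y)>\Gamma_N$ for all $y\in N$. By (T1)–(T3), each $R_i$ is open and closed in $N^\times\times N$. So $\sigma$ is an $\mathcal L$-embedding, and hence elementary. Thus $c$ is not definable over $A$.

It follows that $\operatorname{dcl}(A)$ is algebraic over $A$. By (F1) it equals the definable closure in the ring language. Compactness gives the last assertion. ∎

The constants for $K$ play no role in P-minimality. Any sufficiently saturated structure elementarily equivalent to $\mathcal K(b)$ without constants contains an elementary copy of $\mathcal K(b)$, and so expands to a model of $T$. This proves Theorem A(1).

## 5. The obstruction to Skolemization

Formally, $x\,\frac{d}{dx}\rho_\ell=\rho_\ell/\ell$. For the weights (3), this suggests
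$$G_2-xG_1'=\sum_{\ell\mid v(x)}\rho_\ell(x),$$
and the valuation of the right side reveals the least prime in $\Lambda$ dividing $v(x)$. We show that this information contradicts P-minimality, and that a section of $R_1$ makes enough of it definable.

In the next two lemmas, $\mathcal M$ is an $\aleph_1$-saturated P-minimal expansion of a field $M\succeq K$.

**Lemma 5.1.** *There is no definable function $\omega:U\to\Gamma$ with the following property.*

$(*)$ *If $x_0$ is large, $\ell$ is the least element of $\Lambda$ dividing $v(x_0)$, and $k\ge v(p^2)$ is an integer, then $\omega(x)=v(x_0)/\ell$ for some $x\in x_0(1+\pi^k\mathcal O)$.*

*Proof.* Suppose $\omega$ exists. By saturation, choose a large $y$ such that $\eta=v(y)$ is congruent to $1$ modulo every positive integer. The set $X=\{x\in U:\omega(x)=\eta\}$ is semialgebraic. By (F2), there are finitely many nonzero polynomials $H$ and an integer $e\ge1$ such that membership in $X$ depends only on the sets $H(x)P_e$. Choose $k\ge v(p^2)$ with $1+\pi^k\mathcal O\subseteq P_e$, and put $B_n=y^n(1+\pi^k\mathcal O)$ for $n\in\mathbb N$.

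On $B_n$, the valuations of two distinct terms of $H$ differ by $\delta+nd\eta$, for a fixed $\delta\in\Gamma$ and a fixed integer $d\ne0$. This sequence is monotone with infinite steps, so it is eventually greater than $k$ or eventually less than $-k$. Hence $H$ has a term $cx^j$ such that
$$H(B_n)\subseteq c\,y^{nj}P_e\qquad\text{for all sufficiently large }n.$$
So for large $n$ the ball $B_n$ is contained in $X$ or disjoint from $X$, and which case occurs depends only on $n$ modulo $e$.

Take a sufficiently large $\ell$ prime to $e$, and $r\ge2$ with $\ell^r\equiv\ell\pmod e$. By $(*)$, the ball $B_\ell$ meets $X$. Again by $(*)$, the ball $B_{\ell^r}$ contains a point where $\omega=\ell^{r-1}\eta\ne\eta$. This is a contradiction. ∎

The next lemma replaces a mean value inequality.

**Lemma 5.2.** *Let $h$ be a definable function from a ball $B$ of radius $\beta$ into a ball of radius $\delta$. There is an integer $C\ge1$ with the following property. For every $m\in\mathbb N$ and every $\nu\in\Gamma$ with $\nu\ge0$, some subball of $B$ of radius $\beta+(m+C)\nu$ is mapped by $h$ into a ball of radius $\delta+m\nu$.*

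*Proof.* By P-minimality and saturation, a single $k\ge1$ works in (F3) for all sets $h^{-1}(D)$ with $D$ a ball. Put $C=2k$ and fix $m$.

Suppose that a subball $B'$ of radius $\beta'$ is mapped into a ball of radius $\delta'$. Split the latter into $q^m$ balls $D_j$ of radius $\delta'+m$. The finite sets given by (F3) for the sets $h^{-1}(D_j)$ contain at most $kq^m<q^{m+k}$ points in total. So some subball of $B'$ of radius $\beta'+m+k$ misses all of them. Any subball of it of radius $\beta'+m+2k$ lies in a single $h^{-1}(D_j)$.

Thus the assertion for $\nu$ implies the assertion for $\nu+1$, and it holds for $\nu=0$. The set of $\nu\ge0$ for which it fails is definable, so its preimage under $v$ is semialgebraic. By transfer from $K$, this set has a least element if it is nonempty. Hence it is empty. ∎

**Proof of Theorem A(2).** Suppose that $R_1$ has a definable section $f$ in $\mathcal M$. Passing to an elementary extension, we may assume that $\mathcal M$ is $\aleph_1$-saturated and expands a model of $T$ for the weights (3). Extend $f$ by zero outside $U$. For $x\in U$ define
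$$\omega(x)=\min\Big(0,\ v\big(z-x\,(f(x+1)-f(x))\big)\Big),\qquad z\in G_2(x).$$
This does not depend on the choice of $z$. We verify $(*)$.

Let $x_0,\ell,k$ be as in $(*)$. Put $\gamma=v(x_0)$ and $B=x_0(1+\pi^k\mathcal O)$. Then $B\subseteq U$ is a ball of radius $\gamma+k$. By (T2), the function $h=f-g_{1,\ell^+}$ maps $B$ into a ball of radius $\lceil\gamma/\ell^+\rceil$. Let $C$ be given by Lemma 5.2. Choose $m\in\mathbb N$ with
$$\frac1{\ell^+}+\frac C{m+C}<\frac1\ell,$$
and put $\nu=\lfloor(-\gamma-k)/(m+C)\rfloor$.

The subball supplied by Lemma 5.2 has radius at most $0$. Take any $x$ in it. Then $x+1$ lies in it too, so
$$v\big(x\,(h(x+1)-h(x))\big)\ \ge\ \gamma+\frac\gamma{\ell^+}+m\nu\ \ge\ \gamma\Big(\frac1{\ell^+}+\frac C{m+C}\Big)-k-m\ >\ \frac\gamma\ell. \tag{7}$$
The last inequality holds because $\gamma$ is less than every integer.

In the following sums, $r$ ranges over $\Lambda$. By (1) with $u=1/x$,
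$$x\,\big(g_{1,\ell^+}(x+1)-g_{1,\ell^+}(x)\big)\in\sum_{r\le\ell}\frac{\rho_r(x)}r+\mathcal O. \tag{8}$$
By the choice of $\ell$, we have $\chi_r(\gamma)=0$ for $r<\ell$ and $\chi_\ell(\gamma)=1$. So for $z\in G_2(x)$, axiom (T2) gives
$$v\Big(z-\sum_{r\le\ell}\frac{\rho_r(x)}r-\rho_\ell(x)\Big)\ge\frac\gamma{\ell^+}>\frac\gamma\ell. \tag{9}$$

By (7), (8) and (9), the element $z-x(f(x+1)-f(x))$ differs from $\rho_\ell(x)$ by an element of valuation greater than $\gamma/\ell=v(\rho_\ell(x))$. Hence $\omega(x)=\gamma/\ell$. This establishes $(*)$ and contradicts Lemma 5.1.

So $\mathcal M$ has no definable Skolem functions. By Theorem B, which is proved independently below, it has no weak cell decomposition. ∎

**Proof of Theorem C.** Consider the weights $b_\ell=1$ and $b'_\ell=1+\chi_\ell$. Neither takes the value zero, so each is independent on its own. By Theorem 2.1, $\mathcal K(b)$ and $\mathcal K(b')$ are P-minimal. Let $G$ and $G'$ be their ball-valued maps.

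Suppose they have a common P-minimal expansion, and pass to an $\aleph_1$-saturated elementary extension of it. Put $\omega(x)=\min(0,v(z'-z))$ for $z\in G(x)$ and $z'\in G'(x)$. If $x$ is large and $\ell$ is the least element of $\Lambda$ dividing $v(x)$, then (T2) gives
$$v(z'-z-\rho_\ell(x))\ge v(x)/\ell^+.$$
So $\omega(x)=v(x)/\ell$, contradicting Lemma 5.1. ∎

## 6. Weak cell decomposition

We use the following theorem of Cubides Kovacsics and Delon [CD, Theorem (C)], which builds on [DH]: *in a P-minimal field $N$, every definable subset of $N\times\Gamma_N^n$ is definable in the pure valued field.*

**Proof of Theorem B.** Skolem functions give strong cell decomposition by [Mo], since each coset of $P_n$ is a finite union of cosets of some $Q_{n,m}$. Strong cells are weak cells. It remains to derive Skolem functions from weak cell decomposition in a P-minimal field $\mathcal M$.

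Work in a sufficiently saturated elementary extension $\mathbb M$. Let $N$ be an elementary substructure containing $M$, let $a\in\mathbb M$, and put $N'=\operatorname{dcl}(Na)$. We show that $N'$ is an elementary substructure.

Pure $p$-adically closed fields have Skolem functions, so $N'$ is an elementary subfield. If $\gamma\in\Gamma$ is definable over $N'$, it is the value at $a$ of an $N$-definable function into $\Gamma$. By the theorem just quoted, that function is definable over $N$ in the pure valued field. Hence $\gamma\in\Gamma_{N'}$.

Now let $Y\subseteq\mathbb M$ be nonempty and $N'$-definable. Then $Y$ is the fiber of an $M$-definable set over a tuple $u$ from $N'$. So $Y$ contains a nonempty fiber over $u$ of an $M$-definable weak cell. The center $c(u)$ lies in $N'$, and the bounds $\alpha(u),\beta(u)$ lie in $\Gamma_{N'}\cup\{\infty\}$. This fiber is therefore semialgebraic over $N'$, and so it meets $N'$. By the Tarski–Vaught test, $N'$ is an elementary substructure.

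By induction on the length of $u$, the set $\operatorname{dcl}(Mu)$ is an elementary substructure for every finite tuple $u$. Compactness now gives definable Skolem functions. ∎

Leenknegt's question and conjecture can also be read as concerning only reducts of the pure field. Her base language $\mathcal L_{\rm dist}$ consists of the relations $v(x-y)<v(z-t)$ and $y-x\in zQ_{n,m}$. In that setting there is a short counterexample.

**Proposition 6.1.** *Equip $K$ with $\mathcal L_{\rm dist}$, addition, multiplication by every scalar in $K$, and the semialgebraic relation*
$$S=\{(x,z):\ v(z)<0,\ v(z^2-x)\ge v(z)\}.$$
*This structure has neither definable Skolem functions nor weak cell decomposition.*

*Proof.* Note that $S+\mathcal O^2=S$. Take $N\succeq K$ containing a large element $z$, and put $x=z^2$. Let $V\subseteq N$ be the $K$-subspace of elements whose valuation is bounded below by an integer. The elements $x$ and $z$ are linearly independent modulo $V$. Choose a $K$-linear map $\lambda:N\to K$ that vanishes on $V+Kx$ and has $\lambda(z)=1$.

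The map $\sigma(y)=y+\lambda(y)/z$ is a $K$-linear bijection fixing $K$ and $x$. For all $y\ne0$ and all $m$, we have $\sigma(y)-y\in\mathcal O$ and $\sigma(y)/y\in1+\pi^m\mathcal O$. So $\sigma$ is an automorphism of the structure under consideration on $N$. It moves every element of $\pm z+V$, so no such element is definable over $K\cup\{x\}$.

The fiber $S_x$ contains $z$. If $z'\in S_x$, then $v(z')=v(z)$. One of $z'\pm z$ has valuation at most $v(2z)$, so the other has valuation at least $-v(2)$. Thus $S_x\subseteq\pm z+\frac12\mathcal O$, and $S$ has no definable section.

Suppose that $S$ had a weak cell decomposition, and let $c$ be the center of the cell containing $(x,z)$. Then $z+(z-c(x))\pi^m\mathcal O\subseteq S_x$ for some $m$. This forces $c(x)\in z+V$, which is impossible. ∎
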